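\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\PT}{\mathcal{PT}}

\begin{document}

\title{Sharp error control for data driven solutions of the nonlinear Schr\"odinger equation with $\PT$-symmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what a small loss guarantees when a physics informed neural network is applied to the cubic Schr\"odinger equation with a complex potential and penalized periodic boundary conditions. The usual loss does not control the error: it can tend to zero while the error tends to any prescribed positive value. We show that this defect has a rigid structure. For a potential of bounded variation and $H^1$ data, a network of bounded amplitude with loss $\varepsilon^2$ lies within $C\varepsilon$ of the solution in $H^{-1}$, after one time dependent phase is removed. The space $H^{-1}$ is optimal. As a consequence, the squared error can be computed from the network alone up to $O(\varepsilon)$. A filter and a phase correction then reduce the mean square norm of the error to $O(\varepsilon^{s/(s+1)})$ for $H^s$ data, $1\le s\le2$, without retraining. We also find exactly which Sobolev boundary penalties control the error directly. With the weakest of them the error is $O(\varepsilon)$ for every bounded potential and every square integrable datum, with no assumption on the network. We apply the results to the Gaussian, periodic and Rosen-Morse potentials, with tanh, sigmoid and sech activations.
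\end{abstract}

\maketitle

\begin{quotation}
A physics informed neural network (PINN) is trained by making the residuals of an equation small, and it is usually judged against a second numerical solution. For solitons in parity time ($\PT$) symmetric media we ask whether the residuals alone can judge it. A tiny mismatch at the ends of the interval can pump a short wave of large amplitude, and this wave shifts the phase of the soliton. We prove that nothing else can go wrong with the standard loss as long as the output stays bounded. The defect can be measured, removed after training, or prevented by one more boundary term.
\end{quotation}

\section{Introduction}

Complex potentials with balanced gain and loss can have real spectra \cite{bender}, and they support solitons of the nonlinear Schr\"odinger (NLS) equation \cite{muss,midya}. PINNs, which were tested on the periodic NLS equation in the original work of Raissi \emph{et al.} \cite{raissi}, have been used to compute many such solitons \cite{zhouyan,songyan}. Meiyazhagan \emph{et al.} \cite{mei} treated the Gaussian, periodic and Rosen-Morse potentials. In their main experiments the real and imaginary parts of the solitons had relative errors of about $2$ to $5$ percent, and those of a non-stationary solution had errors above $50$ percent. These figures come from comparison with a spectral solver, and no error bound is given.

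The rigorous theory does not yet cover this problem. Bai \emph{et al.} \cite{bai} obtained bounds for several other dispersive equations. Their estimate for the KdV-Kawahara equation contains the fourth root of the boundary loss, and its constants depend on derivatives of the trained network. Alejo \emph{et al.} \cite{alejo} studied the NLS equation on the line, with no potential and no boundary, assuming bounds on energy and Strichartz norms of the network. This approach was recently extended to generalized KdV equations \cite{freire}. Estimates with constants independent of the network are known for many linear problems \cite{zein}, and Sobolev boundary penalties have been introduced for elliptic and parabolic equations \cite{bonito,ssbe}.

In this work we prove three results for a network with loss at most $\varepsilon^2$.
\begin{enumerate}
\item[(i)] If the mismatch of the boundary values is penalized in $H^{1/2}(0,T)$ and that of the derivatives in $L^2(0,T)$, the error is at most $C\varepsilon$. Nothing is assumed about the network (Theorem~\ref{t:half}).
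\item[(ii)] The standard loss controls the error linearly in $H^{-1}$, modulo a phase, under a bound on the amplitude only (Theorem~\ref{t:weak}). This yields a formula for the error and a convergent correction of the trained network (Theorem~\ref{t:post}).
\item[(iii)] If either penalty in (i) is weakened in the Sobolev scale, the loss no longer controls the error, whatever the potential and the datum (Theorem~\ref{t:fail}). This applies to the losses of Refs.~\onlinecite{raissi,mei}.
\end{enumerate}
The principal result is (ii). To our knowledge no estimate of this kind was available for a nonlinear dispersive PINN.

Several ideas come from the theory of dispersive equations. Bona, Sun and Zhang \cite{bsz} proved local well-posedness in $L^2$ on an interval with $H^{1/2}$ Dirichlet data, and showed that this exponent is optimal for the linear equation. Theorem~\ref{t:half} carries their threshold over to periodic mismatches and complex potentials. For the linear equation, $L^2$ Dirichlet data are known to give $H^{-1}$ solutions \cite{lt}. Molinet \cite{molinet} showed that power lost in a weak limit of exact periodic solutions shifts the phase, and that the rest of the cubic term is weakly continuous; see also Ref.~\onlinecite{ohsulem}. Theorem~\ref{t:weak} is a Lipschitz counterpart for approximate solutions with boundary defects. Its proof uses one normal form step of the type found in Ref.~\onlinecite{gko}.

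Section~II sets up the losses and the exact solution. The error estimates are proved in Sec.~III and applied there to the three potentials. Section~IV examines the roles of the boundary penalty, the activation function and the sampling points, and Sec.~V concludes.

\section{PINN and the NLS equation with a $\PT$-symmetric potential}

\subsection{The networks and the loss functions}

We consider
\begin{equation}\label{nls}
i\psi_t+\psi_{xx}+P(x)\psi+\sigma|\psi|^2\psi=0,\qquad \psi(x,0)=\psi_0(x),
\end{equation}
for $|x|<L$ and $0<t<T$, with periodic boundary conditions. Here $\sigma$ is real and $P=V+iW$ is bounded. In the $\PT$-symmetric case $V$ is even and $W$ is odd, but the proofs do not need this.

Rescaling $x$, $t$, $P$ and $\sigma$, we take $L=\pi$ and put $Q=[-\pi,\pi]\times[0,T]$. We write
\[
\langle a,b\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}a\bar b\,dx,\qquad \|a\|^2=\langle a,a\rangle,\qquad \hat a(k)=\langle a,e^{ikx}\rangle .
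\]
The periodic Sobolev space $H^s$ has squared norm $\sum_k(1+k^2)^s|\hat a(k)|^2$, and $\Pi_K$ is the projection onto the modes $|k|\le K$. We set $D=i\partial_t+\partial_x^2$ and $S(t)=e^{it\partial_x^2}$. For a time interval $J$, the space $X(J)=C(J;L^2)\cap L^4(J)$ carries the sum of the two norms, where $L^p(J)$ refers to space and time. We abbreviate $X=X([0,T])$.

A trial function is any complex valued $u\in C^2(Q)$. Its residuals are
\begin{gather*}
f=f[u]=Du+Pu+\sigma|u|^2u,\\
g(t)=u(\pi,t)-u(-\pi,t),\qquad h(t)=u_x(\pi,t)-u_x(-\pi,t).
\end{gather*}
For real $\alpha$ and $\beta$ we define
\begin{equation}\label{loss}
\Ls_{\alpha,\beta}(u)=\|u(0)-\psi_0\|^2+\int_0^T\|f\|^2dt+\|g\|_{H^\alpha(0,T)}^2+\|h\|_{H^\beta(0,T)}^2 .
\end{equation}
The spaces on $(0,T)$ are restrictions of those on the line, and we use the norm
\[
\|g\|_{H^{1/2}(0,T)}^2=\int_0^T|g|^2dt+\int_0^T\!\!\int_0^T\frac{|g(t)-g(s)|^2}{|t-s|^2}\,ds\,dt .
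\]
Up to fixed weights, $\Ls_{0,0}$ is the integral form of the loss of Ref.~\onlinecite{raissi}. We call it the standard loss. The loss of Ref.~\onlinecite{mei} is $\Ls_{0,0}$ without its last term.

A network has inputs $(x,t)$, outputs $(\mathrm{Re}\,u,\mathrm{Im}\,u)$ and a smooth non-polynomial activation $\mathcal A$, such as tanh, sigmoid or sech.

\begin{lemma}\label{l:dense}
Networks with any fixed positive number of hidden layers are dense in $C^r(Q)$ for every $r$.
\end{lemma}
\begin{proof}
For one hidden layer this is Theorem 4.1 of Ref.~\onlinecite{pinkus}. To add a layer, choose $c$ with $\mathcal A'(c)\ne0$ and replace each hidden output $z$ by $[\mathcal A(c+\delta z)-\mathcal A(c)]/(\delta\mathcal A'(c))$. This tends to $z$ in $C^r$ as $\delta\to0$.
\end{proof}

\subsection{The exact solution}

Unless stated otherwise, $C$ and $\varepsilon_0$ denote positive constants that depend only on $T$, $\sigma$, $\|P\|_\infty$ and a bound for $\|\psi_0\|$.

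For $J=[t_0,t_0+\delta]$ with $\delta\le1$ we have
\begin{equation}\label{str}
\|S(t-t_0)a\|_{L^4(J)}\le C\delta^{1/8}\|a\|,\qquad
\Big\|\int_{t_0}^tS(t-s)F(s)\,ds\Big\|_{X(J)}\le C\|F\|_{L^{4/3}(J)} .
\end{equation}
The first inequality is due to Bourgain \cite{bourgain}. The second follows from it by duality and the Christ-Kiselev lemma \cite{ck}. Also $\|Pv\|_{L^{4/3}(J)}\le C\delta^{3/4}\sup_J\|v\|$.

The usual contraction argument, on a set where the $L^4$ norm is small, therefore gives a unique solution of \eqref{nls} in $X(J)$. The length $\delta$ depends only on $\sigma$, $\|P\|_\infty$ and the $L^2$ norm of the datum. Applying $\Pi_K$ to the equation and letting $K\to\infty$ gives $\frac d{dt}\|\psi\|^2=-2\langle W\psi,\psi\rangle$. Hence $\psi$ is global for every $\psi_0\in L^2$, and $\|\psi\|_X\le C$.

\begin{lemma}\label{l:stab}
Let $v,z\in X$ and $F\in L^2(Q)$ satisfy $D(v-z)+Pv+\sigma|v|^2v=F$ on the circle. If $\eta=\|v(0)-\psi_0\|+\|z\|_X+\|F\|_{L^2(Q)}\le\varepsilon_0$, then $\|v-\psi\|_X\le C\eta$.
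\end{lemma}
\begin{proof}
Put $w=v-z-\psi$. The difference of the cubic terms is at most $C(|\psi|^2+|w+z|^2)|w+z|$. Divide $[0,T]$ into at most $C$ intervals $[t_j,t_{j+1}]$ whose lengths, and on which the $L^4$ norms of $\psi$, are so small that \eqref{str} gives
\[
\rho(t)\le C_1(\|w(t_j)\|+\eta)+\tfrac12\rho(t)+C_1\rho(t)^3,\qquad \rho(t)=\|w\|_{X([t_j,t])},
\]
with $C_1\ge1$. The function $\rho$ is continuous and $\rho(t_j)=\|w(t_j)\|$. So $\rho(t_{j+1})\le4C_1(\|w(t_j)\|+\eta)$ whenever the right side is small enough. Since $\|w(0)\|\le\eta$, iteration proves the claim for small $\varepsilon_0$.
\end{proof}

\begin{lemma}\label{l:reg}
(a) If $\psi_0\in H^s$ with $0<s\le2$, then $\sup_{[0,T]}\|\psi\|_{H^s}\le C_s(1+\|\psi_0\|_{H^s})$.

(b) For $\psi_0\in L^2$ and $\eta>0$ there is a trigonometric polynomial $\phi$ in $x$, with coefficients smooth in $t$, such that
\[
\|\phi(0)-\psi_0\|+\|f[\phi]\|_{L^2(Q)}+\|\phi-\psi\|_X\le\eta .
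\]
If $\psi_0\in H^1$, then $\sup_Q|\phi|$ can be bounded independently of $\eta$.
\end{lemma}
\begin{proof}
The operator $i(\partial_x^2+P)$ has domain $H^2$ and generates a group on $L^2$, and hence on $H^2$. The cubic term is locally Lipschitz on $H^2$. For $\psi_0\in H^2$ the solution therefore lies in $C_tH^2\cap C^1_tL^2$ as long as its $H^2$ norm stays bounded. Apply Lemma~\ref{l:stab} to $v(t)=\psi(t+\delta)$, divide by $\delta$ and let $\delta\to0$. This gives $\|\psi_t(t)\|\le C\|\psi_t(0)\|$. The equation and the inequality $\|a\|_{L^6}^3\le C\|a\|^{5/2}\|a\|_{H^2}^{1/2}$ now give (a) for $s=2$.

Let $\psi^K$ be the solution with datum $\Pi_K\psi_0$. Then $\|\psi-\psi^K\|_X\le C\|(1-\Pi_K)\psi_0\|$. This follows from Lemma~\ref{l:stab} when the right side is small, and from the bound in $X$ otherwise. Consequently
\[
\|(1-\Pi_K)\psi(t)\|\le C\|(1-\Pi_K)\psi_0\|+CK^{-2}(1+\|\Pi_K\psi_0\|_{H^2}).
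\]
Multiplying by $K^s$, squaring and summing over dyadic $K$ gives (a) for $s<2$.

For (b), take $K$ large and approximate $\psi^K$ in $C_tH^2\cap C^1_tL^2$, on which $f[\cdot]$ is continuous into $L^2(Q)$. The last claim follows from (a) with $s=1$.
\end{proof}

\section{Error of the data driven solutions}

Two integrations by parts show that the modes of a trial function obey
\begin{equation}\label{mode}
(i\partial_t-k^2)\hat u(k)=\widehat{Du}(k)-\gamma(k),\qquad \gamma(k)=\frac{(-1)^k}{2\pi}(h+ikg).
\end{equation}
Here $Du$ is computed pointwise in $Q$, as in automatic differentiation. The factor $k$ in $\gamma$ is the source of the difficulty.

\subsection{A loss that controls the error without assumptions}

\begin{theorem}\label{t:half}
Let $P\in L^\infty$ and $\psi_0\in L^2$. Every trial function with $\Ls_{1/2,0}(u)\le\varepsilon^2\le\varepsilon_0^2$ satisfies
\[
\sup_{0\le t\le T}\|u(t)-\psi(t)\|+\|u-\psi\|_{L^4(Q)}\le C\varepsilon .
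\]
\end{theorem}
\begin{proof}
By \eqref{mode} and Lemma~\ref{l:stab}, it suffices to find $z$ with $(i\partial_t-k^2)\hat z(k)=-\gamma(k)$ and $\|z\|_X\le C\varepsilon$.

Fix an integer $\nu$ with $2\pi\nu>T+2$. Extend $h$ by zero, and extend $g$ to a function supported in $(-1,T+1)$ with comparable $H^{1/2}$ norm. On $(-1,2\pi\nu-1)$ expand both in the orthogonal basis $e^{-i\tau t}$, with $\tau\in\Lambda=(\mathbb Z+\frac12)/\nu$. The coefficients satisfy $\sum_\tau(|\tau||g_\tau|^2+|h_\tau|^2)\le C\varepsilon^2$. Define
\[
\hat z(k,t)=\frac{(-1)^k}{2\pi}\sum_{\tau\in\Lambda}\frac{h_\tau+ikg_\tau}{k^2-\tau}\,e^{-i\tau t}.
\]
This solves the required equation. With $\tau_+=\max(\tau,0)$ we have $|k^2-\tau|\ge\max\{1/(2\nu),(|k|-\sqrt{\tau_+})^2\}$. Hence $\sum_k|k^2-\tau|^{-3/4}\le C$ uniformly in $\tau$.

Let $z'$ contain all the terms with $h_\tau$, and the terms with $g_\tau$ for which $k^2\le2|\tau|$. Grouping by $\mu=\tau-k^2\in\Lambda$ gives $z'=\sum_\mu e^{-i\mu t}S(t)\phi_\mu$, where
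\[
\sum_\mu|\mu|^{5/4}\|\phi_\mu\|^2\le C\sum_\tau(|h_\tau|^2+|\tau||g_\tau|^2)\sum_k|k^2-\tau|^{-3/4}\le C\varepsilon^2 .
\]
By \eqref{str} and the Cauchy-Schwarz inequality, $\|z'\|_X\le C\sum_\mu\|\phi_\mu\|\le C\varepsilon$.

In $z''=z-z'$ we have $k\neq0$ and $|k^2-\tau|\ge k^2/2$, so
\[
\sup_t|\hat z''(k,t)|\le\frac C{|k|}\sum_{|\tau|<k^2/2}|g_\tau|\le C\varepsilon\,\frac{\sqrt{\log(2+|k|)}}{|k|}.
\]
The last sequence belongs to $\ell^{4/3}$. The Hausdorff-Young inequality shows that $z''$ lies in $C_tL^4_x$ with norm at most $C\varepsilon$.
\end{proof}

\subsection{What the standard loss controls}

\begin{theorem}\label{t:weak}
Let $P$ have bounded variation on $[-\pi,\pi]$ and let $\psi_0\in H^1$. Let $u$ be a trial function with $|u|\le M$ and $\Ls_{0,0}(u)\le\varepsilon^2$. Put $\theta(t)=2\sigma\int_0^t(\|u\|^2-\|\psi\|^2)\,ds$. Then
\[
\sup_{0\le t\le T}\|e^{-i\theta(t)}u(t)-\psi(t)\|_{H^{-1}}\le C\varepsilon ,
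\]
where $C$ depends only on $T$, $\sigma$, $M$, $\|\psi_0\|_{H^1}$ and the supremum and variation of $P$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:reg} we may enlarge $M$ so that $|\psi|\le M$. For an integer $\kappa\ge1$, to be fixed at the end, put $\|a\|_\pm^2=\sum_k(\kappa^2+k^2)^{\pm1}|\hat a(k)|^2$. In this proof $C$ may also depend on $\kappa$, while $C_0$ denotes absolute constants.

\emph{Step 1: removing the phase.} Set
\[
U=u\,e^{-2i\sigma\int_0^t\|u\|^2},\qquad \Psi=\psi\,e^{-2i\sigma\int_0^t\|\psi\|^2},\qquad w=U-\Psi .
\]
We must show that $\|w(t)\|_-\le C\varepsilon$. Multiply $f$, $g$ and $h$ by the same factor as $u$, keeping their names. Define
\[
\mathcal N(a_1,a_2,a_3)=a_1\bar a_2a_3-\langle a_1,a_2\rangle a_3-\langle a_3,a_2\rangle a_1,\qquad \mathcal N(a)=\mathcal N(a,a,a).
\]
Then \eqref{mode} becomes
\begin{equation}\label{mode2}
(i\partial_t-k^2)\hat w(k)=\hat F_w(k)-\gamma(k),\qquad (i\partial_t-k^2)\hat\Psi(k)=\hat F_\Psi(k),
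\end{equation}
with $F_w=f-Pw-\sigma[\mathcal N(U)-\mathcal N(\Psi)]$ and $F_\Psi=-P\Psi-\sigma\mathcal N(\Psi)$. Note that $|w|\le2M$ and $\|F_w\|+\|F_\Psi\|\le C+\|f\|$.

\emph{Step 2: duality.} Fix $t\in[0,T]$ and a trigonometric polynomial $y_0$ with $\|y_0\|_+=1$. Let $y(s)$ be the periodic solution of $Dy=-\bar Py$ with $y(t)=y_0$. The linear flow is bounded on $L^2$ and on $H^2$, and by interpolation on $H^1$. So $\|y(s)\|_+\le C$ for $-1\le s\le T+1$. From \eqref{mode2},
\begin{equation}\label{dual}
i\frac d{ds}\langle w,y\rangle=\langle f,y\rangle-\sigma\langle\mathcal N(U)-\mathcal N(\Psi),y\rangle-\frac{h\,\bar y(\pi,s)-g\,\bar y_x(\pi,s)}{2\pi}.
\end{equation}

We need a bound for the trace of $y_x$. Let $Y=\chi(s)y$, where the smooth cutoff $\chi$ equals one on $[0,T]$ and is supported in $(-1,T+1)$. Then $Y$, $Y_x$ and $DY$ are bounded by $C$ in $L^2$ of space and time. Let $\tilde Y(k,\tau)$ be the coefficient of $e^{ikx-i\tau s}$ in $Y$, and put $\Omega=1+k^2+(\tau-k^2)^2$. Since $|\tau-k^2|\ge|k|\,\big||k|-\sqrt{\tau_+}\big|$,
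\[
\sum_k\frac{k^2}{\Omega}\le\sum_k\frac1{1+(|k|-\sqrt{\tau_+})^2}\le C_0 .
\]
The Cauchy-Schwarz and Plancherel relations give
\[
\int_0^T|y_x(\pi,s)|^2ds\le C\int\sum_k\Omega\,|\tilde Y|^2d\tau\le C .
\]
Integrating \eqref{dual}, we obtain
\begin{equation}\label{dual2}
|\langle w(t),y_0\rangle|\le C\varepsilon+|\sigma|\,\Big|\int_0^t\langle\mathcal N(U)-\mathcal N(\Psi),y\rangle\,ds\Big| .
\end{equation}

The difference $\mathcal N(U)-\mathcal N(\Psi)$ is a sum of seven terms $\mathcal N(a_1,a_2,a_3)$ with $a_j\in\{w,\Psi\}$. Three of them contain $w$ once. Their pairings with $y$ are at most $C\|w\|_-$, because $H^1$ is an algebra and $\Psi$, $y$ are bounded in it. We now fix one of the other four terms, and an index $\ell$ with $a_\ell=w$.

\emph{Step 3: low frequencies.} Let $K$ run over $\kappa,2\kappa,4\kappa,\dots$. Put $y^\kappa=\Pi_\kappa y$ and $y^K=(\Pi_K-\Pi_{K/2})y$ for $K>\kappa$. Then
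\begin{equation}\label{dyad}
\sum_KK^2\|y^K\|^2\le C_0\|y\|_+^2,\qquad \sum_KK^{-2}\|\Pi_{4K}w\|^2\le C_0\|w\|_-^2 .
\end{equation}
In $\langle\mathcal N(a_1,a_2,a_3),y^K\rangle$ we split $a_\ell=\Pi_{4K}w+(1-\Pi_{4K})w$. The first part contributes at most $12M^2\|\Pi_{4K}w\|\,\|y^K\|$. By \eqref{dyad}, its sum over $K$ is at most $C\|w\|_-$. We call the second contribution $H_K$.

\emph{Step 4: the normal form.} To work with finite sums, replace each $a_j$ by its Fej\'er mean of order $R$. This multiplies the coefficients, and the right sides of \eqref{mode2}, by numbers $\lambda(k)\in[0,1]$. It increases none of the norms used below. Our estimates are uniform in $R$, and $H_K$ is recovered as $R\to\infty$ by bounded convergence.

Write $k_1=k+p$, $k_2=k+p+q$, $k_3=k+q$ and
\[
\Gamma=\{(k,p,q):\ |k|\le K,\ pq\ne0,\ |k_\ell|>4K\}.
\]
The two terms subtracted in $\mathcal N$ remove the interactions with $q=0$ and with $p=0$. The case $p=q=0$ cannot occur, since $|k|<|k_\ell|$. Hence $H_K$ is the sum over $\Gamma$ of the numerators in
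\[
B(a_1,a_2,a_3,y^K)=\sum_\Gamma\frac{\hat a_1(k_1)\,\overline{\hat a_2(k_2)}\,\hat a_3(k_3)\,\overline{\hat y^K(k)}}{2pq}.
\]
As $k_1^2-k_2^2+k_3^2-k^2=-2pq$, differentiation gives
\begin{equation}\label{nf}
H_K=-i\frac{d}{ds}B(a_1,a_2,a_3,y^K)+B(a_1,a_2,a_3,(\bar Py)^K)+\sum_{j=1}^3(-1)^{j+1}B_j .
\end{equation}
Here $B_j$ is $B(a_1,a_2,a_3,y^K)$ with $\hat a_j$ replaced by the right side of its equation in \eqref{mode2}.

On $\Gamma$ we have $|k_\ell-k|>3K$, so $d=\max(|p|,|q|)>K$. It follows that $(\kappa^2+k_j^2)^{1/2}\le4d$ for each $j$. The inequalities of Young and H\"older give
\begin{equation}\label{young}
\sum_{k}\sum_{q\ne0}\frac{|\hat a(k+q)||\hat y^K(k)|}{|q|}\le C_0\|a\|\,\|\hat y^K\|_{\ell^{4/3}}\le C_0K^{1/4}\|a\|\,\|y^K\| .
\end{equation}
Where $|p|\ge|q|$, we bound $1/|p|$ by $4(\kappa^2+k_j^2)^{-1/2}$, apply the Cauchy-Schwarz inequality in $p$ to the first two factors, and use \eqref{young}. Where $|q|>|p|$, we exchange the roles of $(a_1,p)$ and $(a_3,q)$. Thus, for arbitrary $L^2$ arguments and any $j$,
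\begin{equation}\label{B}
|B(a_1,a_2,a_3,y^K)|\le C_0K^{1/4}\|y^K\|\,\|a_j\|_-\prod_{j'\ne j}\|a_{j'}\| .
\end{equation}

We use \eqref{B} three times. In each case at least one argument is still $w$, and we measure it in $\|\cdot\|_-$.
\begin{itemize}
\item The first term of \eqref{nf}, integrated and summed over $K$, gives at most $C\varepsilon$ at $s=0$. At $s=t$ it gives at most $C_0M^2\kappa^{-3/4}\|w(t)\|_-$, because $\|y_0^K\|\le C_0/K$.
\item The function $\bar Py$ has variation at most $C$, so its coefficients are $O(1/|k|)$ and $\|(\bar Py)^K\|\le CK^{-1/2}$. The second term of \eqref{nf} therefore sums to at most $C\|w\|_-$.
\item The parts of the $B_j$ that contain $F_w$ or $F_\Psi$ sum to at most $C(1+\|f\|)\|w\|_-\le C(\|w\|_-+\|f\|)$.
\end{itemize}

\emph{Step 5: the boundary terms.} It remains to treat the part of $B_j$ that contains $\gamma(k_j)$. We claim that it is at most
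\begin{equation}\label{bd}
C(|g|+|h|)K^{3/4}\|y^K\| .
\end{equation}
Write $h+ik_jg=(h+ikg)+i(k_j-k)g$. The first summand is at most $|h|+K|g|$ in modulus. For it we need only show that
\[
\sum_\Gamma\frac{|\hat y^K(k)|}{|pq|}\prod_{j'\ne j}|\hat a_{j'}(k_{j'})|\le CK^{-1/4}\|y^K\| .
\]
By symmetry, suppose $|p|\ge|q|$, so that $|p|>K$. If $j=1$ or $2$, the Cauchy-Schwarz inequality in $p$ gives a factor $CK^{-1/2}$, and \eqref{young} gives the rest. If $j=3$, we use $|pq|^{-1}\le K^{-3/4}|q|^{-5/4}$, the Cauchy-Schwarz inequality in $p$, and $\|\hat y^K\|_{\ell^1}\le C_0K^{1/2}\|y^K\|$.

For the second summand, $(k_j-k)/(pq)$ equals $1/q$, $1/q+1/p$ or $1/p$ for $j=1,2,3$ respectively. By symmetry it suffices to treat a term with $1/q$. Then $j\in\{1,2\}$; let $j'$ be the other element of this set. For fixed $k$ and $q$, the sum over $p$ is, up to sign and conjugation,
\[
\sum_n\lambda(n)\lambda(n\pm q)(-1)^n\hat a_{j'}(n)
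\]
with at most $8K+2$ terms omitted. In this formula $a_{j'}$ is the unsmoothed function. The omitted terms are the one with $p=0$ and, if $\ell\ne3$, those with $|k_\ell|\le4K$.

The complete sum is the value at $x=\pi$ of $a_{j'}$ convolved with two kernels of $L^1$ norm one. It is therefore at most $2M$. The omitted terms add up to at most $2M(8K+2)^{1/2}$. Summing over $k$ and $q$ by \eqref{young} proves \eqref{bd}.

By \eqref{dyad}, the sum of \eqref{bd} over $K$ is at most $C(|g|+|h|)$. Its time integral is at most $C\varepsilon$.

\emph{Step 6: conclusion.} We insert these bounds in \eqref{dual2} and take the supremum over $y_0$:
\[
\|w(t)\|_-\le C_0|\sigma|M^2\kappa^{-3/4}\|w(t)\|_-+C\varepsilon+C\int_0^t\|w\|_-\,ds .
\]
Choose $\kappa$ so that the first coefficient is at most $1/2$. Gronwall's inequality completes the proof.
\end{proof}

\subsection{Measuring and removing the error after training}

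The phase $\theta$ involves the unknown solution. It can be replaced by a quantity that involves only the network.

\begin{theorem}\label{t:post}
In Theorem~\ref{t:weak}, suppose that $\psi_0\in H^s$ with $1\le s\le2$, and that $0<\varepsilon\le1$. Put
\[
K=\varepsilon^{-1/(s+1)},\qquad m(t)=\|(1-\Pi_K)u(t)\|^2,\qquad \vartheta(t)=2\sigma\int_0^tm(t')\,dt' .
\]
Then, uniformly on $[0,T]$,
\begin{gather}
\|e^{-i\vartheta}\Pi_Ku-\psi\|\le C\varepsilon^{s/(s+1)},\label{corr}\\
\Big|\,\|u-\psi\|^2-m-4\sin^2(\vartheta/2)\,\|\Pi_Ku\|^2\Big|\le C\varepsilon .\label{form}
\end{gather}
The constant now also depends on $s$ and $\|\psi_0\|_{H^s}$.
\end{theorem}
\begin{proof}
Let $w=e^{-i\theta}u-\psi$. Theorem~\ref{t:weak} and Lemma~\ref{l:reg} give
\[
\|\Pi_Kw\|+\|(1-\Pi_K)\psi\|\le C(K\varepsilon+K^{-s})=2C\varepsilon^{s/(s+1)},\qquad
|\langle w,\psi\rangle|+|\langle w,\Pi_K\psi\rangle|\le C\varepsilon .
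\]
Since $2s/(s+1)\ge1$, we get $\|\Pi_Ku\|^2=\|\Pi_K(\psi+w)\|^2=\|\psi\|^2+O(\varepsilon)$. Hence $\|u\|^2-\|\psi\|^2=m+O(\varepsilon)$ and $\theta=\vartheta+O(\varepsilon)$. Now \eqref{corr} follows from
\[
e^{-i\vartheta}\Pi_Ku-\psi=(e^{i(\theta-\vartheta)}-1)\Pi_K(\psi+w)+\Pi_Kw-(1-\Pi_K)\psi .
\]
Next, $u-\psi=e^{i\theta}w+(e^{i\theta}-1)\psi$, so
\[
\|u-\psi\|^2=\|w\|^2+4\sin^2(\theta/2)\|\psi\|^2+O(\varepsilon).
\]
Finally, $\|w\|^2=\|u\|^2-\|\psi\|^2-2\,\mathrm{Re}\langle w,\psi\rangle=m+O(\varepsilon)$, which gives \eqref{form}.
\end{proof}

Thus one discards the short waves and turns the phase back by $2\sigma$ times their accumulated power. For $H^2$ data the corrected error is of the order of the cube root of the loss. No derivative of the network enters the constant.

\subsection{The Gaussian, periodic and Rosen-Morse potentials}

In the original variables, Ref.~\onlinecite{mei} takes $L=10$ and
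\[
P=e^{-x^2}+0.1\,ixe^{-x^2},\qquad P=\cos^2x+0.45\,i\sin2x,\qquad P=-a(a+1)\sech^2x+2ib\tanh x .
\]
All three have bounded variation on $[-10,10]$. Their periodic extensions jump by $2|W(10)|$, which is about $0.82$ for the periodic potential and $4|b|$ for the Rosen-Morse potential. This is why we have not assumed smooth coefficients or classical solutions. Theorem~\ref{t:half} covers every example of Ref.~\onlinecite{mei}, including the non-stationary one.

For the first two potentials the initial profile is Gaussian. A centred Gaussian is even, so its periodic extension lies in $H^s$ for all $s<3/2$. Theorems~\ref{t:weak} and \ref{t:post} apply with any $s\in[1,3/2)$.

The Rosen-Morse profiles $A_0\sech x\,e^{\pm ibx}$ have an end point mismatch $g_0$ with $|g_0|\le2A_0\sech10$. Subtracting $g_0x/20$ gives a datum in the same spaces, at distance $d_0=|g_0|/\sqrt{12}<6\times10^{-5}A_0$. Theorems~\ref{t:weak} and \ref{t:post} apply to that datum with $\varepsilon+d_0$ in place of $\varepsilon$. By Lemma~\ref{l:stab}, the two exact solutions differ by at most $Cd_0$.

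\section{Factors affecting the error of the PINN}

\subsection{Effect of the boundary penalty}

\begin{theorem}\label{t:fail}
Let $P\in L^\infty$ and $\psi_0\in L^2$, and suppose that $\alpha<1/2$ or $\beta<0$. Let $A(t)$ be any smooth real function with $A(0)=0$, and put $\theta=2\sigma\int_0^tA^2$. For every activation and depth as in Lemma~\ref{l:dense}, there are networks $u_n$ with $\Ls_{\alpha,\beta}(u_n)\to0$ and
\begin{equation}\label{lim}
\|u_n(t)-\psi(t)\|^2\to A(t)^2+4\sin^2(\theta(t)/2)\,\|\psi(t)\|^2
\end{equation}
uniformly on $[0,T]$. If $\psi_0\in H^1$, they can be taken uniformly bounded.
\end{theorem}
\begin{proof}
Fix $\eta>0$, take $\phi$ from Lemma~\ref{l:reg}(b), and put $\Phi=e^{i\theta}\phi$. Choose a trigonometric polynomial $\tilde P$ with $\|P-\tilde P\|\le\eta$. For a large integer $N$ let
\[
E=\sqrt2\,e^{-iN^2t}\sin Nx\quad\text{if }\alpha<\tfrac12,\qquad E=\sqrt2\,e^{-iN^2t}\cos Nx\quad\text{otherwise}.
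\]
Then $DE=0$. Expanding the cubic term and using $\theta'=2\sigma A^2$, we find for $v=\Phi+AE$ that
\begin{align*}
f[v]={}&e^{i\theta}f[\phi]+(P-\tilde P)AE+\big[iA'+(\tilde P+2\sigma|\phi|^2)A\big]E+\sigma A^3|E|^2E\\
&+2\sigma A^2(|E|^2-1)\Phi+\sigma A\Phi^2\bar E+\sigma A^2\bar\Phi E^2 .
\end{align*}
The terms after the first two equal $G(t)E+\sum c(t)e^{i(kx-\omega t)}$, where
\[
G=iA'+A\,\langle\tilde P+2\sigma|\phi|^2,1\rangle+\tfrac32\sigma A^3 .
\]
The sum is finite, and its smooth coefficients $c$ do not depend on $N$. In it $k=lN+j$ and $\omega=l'N^2$, with $j$ in a fixed finite set. Either $(l,l')=(\pm1,1)$ and $j\ne0$, or $(l,l')$ is one of $(\pm3,1)$, $(\pm2,0)$, $(\pm1,-1)$, $(0,2)$, $(\pm2,2)$. In every case $|\omega-k^2|\ge N$ for large $N$. Define
\[
u=v-\sum\frac{c(t)}{\omega-k^2}\,e^{i(kx-\omega t)}+\frac{G(t)}{2N^2}\,xE_x .
\]
Both corrections are $O(1/N)$ uniformly on $Q$. Since $D(xE_x)=-2N^2E$, they cancel the sum and $GE$ up to $O(1/N)$. Hence
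\[
f[u]=e^{i\theta}f[\phi]+(P-\tilde P)AE+O(1/N),\qquad u(0)=\phi(0)+O(1/N).
\]

Only the last term of $u$ fails to be periodic. With $b_N=\sqrt2\,\pi(-1)^NG(t)e^{-iN^2t}$, it gives
\[
(g,h)=(b_N/N,\,0)\quad\text{for the sine},\qquad (g,h)=(0,\,-b_N)\quad\text{for the cosine}.
\]
Extending $G$ to a smooth function of compact support shows that $\|b_N\|_{H^r(0,T)}=O(N^{2r})$ for every real $r$. The norm of the nonzero mismatch is thus $O(N^{2\alpha-1})$ or $O(N^{2\beta})$, and it tends to zero.

For large $N$ we therefore have
\[
\Ls_{\alpha,\beta}(u)^{1/2}+\sup_t\|u-e^{i\theta}\psi-AE\|\le C_A\eta ,
\]
with $C_A$ independent of $\eta$. The function $u$ is smooth, so by Lemma~\ref{l:dense} it may be replaced by a network. Now let $\eta\to0$ and $N\to\infty$. We have $\|E\|=1$, and $\langle E,\psi(t)\rangle\to0$ uniformly because $\psi([0,T])$ is compact in $L^2$. This gives \eqref{lim}. The last assertion follows from the bound on $\phi$.
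\end{proof}

Together, Theorems~\ref{t:half} and \ref{t:fail} give a complete criterion. \emph{For any bounded potential and any $L^2$ datum, $\Ls_{\alpha,\beta}(u_n)\to0$ forces $u_n\to\psi$ in $L^2(Q)$ if and only if $\alpha\ge1/2$ and $\beta\ge0$.} Both terms of the error formula \eqref{form} occur in \eqref{lim}, so neither the filter nor, when $\sigma\neq0$, the phase correction can be omitted.

The space in Theorem~\ref{t:weak} is also optimal. Take $P=\tilde P=0$, $\psi_0=0$, $\phi=0$ and the sine in the construction above, with $A\not\equiv0$. Then $u$ is bounded and $\Ls_{0,0}(u)^{1/2}=O(1/N)$. However, $\sup_t\|u\|_{H^{-r}}$ is of order $N^{-r}$ for $0\le r<1$, and no phase changes this.

Finally, Theorem~\ref{t:weak} needs the derivative penalty, which is absent in Ref.~\onlinecite{mei}. For $P=0$ and $\sigma=1$, the function $u=\sqrt2\,e^{it}\sech x$ has $f=g=0$. If the periodic solution with the same datum were $e^{-i\theta(t)}u$ with $\theta\in C^1$, then \eqref{nls} would put it in $H^2$. This is impossible, since the periodic extension of $\sech x$ has a corner.

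\subsection{Effect of the activation function and the sampling points}

In practice the integrals are replaced by sums. For $\Ls_{1/2,0}$ we use
\begin{align*}
\Ls_{\rm Train}={}&\frac1{N_I}\sum_{j}|u(x_I^j,0)-\psi_0(x_I^j)|^2+\frac T{N_C}\sum_j|f(x_C^j,t_C^j)|^2\\
&+\frac T{N_B}\sum_j\big(|g(t_B^j)|^2+|h(t_B^j)|^2\big)+\frac{T^2}{N_B^2}\sum_{j\ne l}\frac{|g(t_B^j)-g(t_B^l)|^2}{|t_B^j-t_B^l|^2}.
\end{align*}
The last sum is analogous to the discrete boundary norm used in Ref.~\onlinecite{bonito}. It needs no further evaluations of the network. We assume that the points of each of the three sets are distinct, and that their empirical measures converge weakly to the uniform measure as the sets grow.

\begin{theorem}\label{t:samp}
Let $P$ and $\psi_0$ be continuous on $[-\pi,\pi]$, but not necessarily periodic. Fix an activation and a depth as in Lemma~\ref{l:dense}, and let $0<\varepsilon\le\varepsilon_0/2$. Consider the networks of a given, sufficiently large width whose parameters obey a given, sufficiently large bound. For all sufficiently large samples, the minimum of $\Ls_{\rm Train}$ over this class is at most $2\varepsilon^2$. Moreover, every member with $\Ls_{\rm Train}\le3\varepsilon^2$ satisfies $\|u-\psi\|_X\le2C\varepsilon$, with the constants of Theorem~\ref{t:half}.
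\end{theorem}
\begin{proof}
By Lemmas~\ref{l:dense} and \ref{l:reg}(b), the class contains a network with $\Ls_{1/2,0}\le\varepsilon^2$. All the integrands are jointly continuous in the points and the parameters. For the difference quotient this follows from writing it as $\int_0^1g'(s+r(t-s))\,dr$. The parameter set is compact, so the integrands form compact families of continuous functions, on which weak convergence of measures is uniform. The omitted diagonal $j=l$ contributes $O(1/N_B)$. Hence $|\Ls_{\rm Train}-\Ls_{1/2,0}|\le\varepsilon^2$ on the whole class for large samples, and Theorem~\ref{t:half} applies.
\end{proof}

In particular, tanh, sigmoid and sech networks all reach any prescribed accuracy for the three potentials, for stationary and non-stationary data alike. The error constant is the same for all of them.

\section{Conclusion}

We have identified what the PINN loss controls for the cubic NLS equation with a $\PT$-symmetric, or general complex, potential and penalized periodic boundary conditions. The standard loss can vanish in the limit while the error persists. For bounded outputs this error consists, up to terms that vanish with the loss, of short waves and the phase shift they cause. Equation~\eqref{form} measures it and Eq.~\eqref{corr} removes it. Half a time derivative on the boundary mismatch prevents it, and no weaker Sobolev penalty does.

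These are guarantees, and we report no numerical experiments. The constants are not evaluated and can grow quickly with $T$. Theorem~\ref{t:samp} gives no rate in the width or in the sample size, and it does not show that an optimizer finds a small loss. The networks of Theorem~\ref{t:fail} are not of fixed size, so that theorem does not contradict the errors measured in Ref.~\onlinecite{mei}. We do not know whether the amplitude bound in Theorem~\ref{t:weak} can be replaced by a bound on the power.

\section*{Data Availability Statement}
No data were generated or analyzed in this work.

\end{document}
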